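\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hh}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Nor}{\operatorname{Nor}}
\title[Geodesic balls and total mean curvatures]{Extremality of geodesic balls for total mean curvatures in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $T_j$ be the total $j$th mean curvature of a compact convex set in $\Hh^{n+1}$. For $1\le k\le n-3$, we prove that the geodesic ball is the unique minimizer of $T_k$ among convex sets with a prescribed positive value of $T_{k-1}$. There is no restriction on size and no curvature assumption beyond convexity. This is the hyperbolic form, in every order $k\le n-3$, of Minkowski's inequality, whose analogue in $\Hh^3$ is false. It was previously known under horospherical convexity. For $n\ge4$, it decides the Alexandrov--Fenchel comparison between $T_\ell$ and $T_k$ for all pairs of indices except two. The proof tests a minimizing body against a curvature quotient and uses a third-order Newton inequality adapted to singular boundary points.
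\end{abstract}
\maketitle

\section{Introduction}

Among Euclidean convex bodies with a given total $\ell$th mean curvature, the ball has the least total $k$th mean curvature whenever $\ell<k<n$. This classical consequence of the Alexandrov--Fenchel theory \cite{Schneider} can equally be stated for quermassintegrals, since the two families of functionals are proportional. In hyperbolic space they are not, and there are two different problems.

For a smooth convex body $K\subset\Hh^{n+1}$ with principal curvatures $\kappa$, put
\[
 E_j=\binom nj^{-1}\sigma_j(\kappa),\qquad T_j(K)=\int_{\partial K}E_j\,d\mu,\qquad 0\le j\le n.
\]
These functionals extend continuously to all nonempty compact convex sets. On a geodesic ball of radius $r$ they take the values
\[
 \tau_j(r)=\omega_n\sinh^{n-j}r\cosh^jr,\qquad \omega_n=|\mathbb S^n|.
\]
The Alexandrov--Fenchel problem for total mean curvatures asks for which pairs $\ell<k$ every such set satisfies
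\begin{equation}\label{problem}
 T_k(K)\ge\tau_k\circ\tau_\ell^{-1}\bigl(T_\ell(K)\bigr).
\end{equation}

The first case, $n=2$ and $(\ell,k)=(0,1)$, was proposed by Santal\'o \cite{Santalo}. Naveira and Solanes observed that large flat discs violate it; see \cite{Natario}, and \cite{Hong} for recent work on the resulting minimization problem. Gallego and Solanes \cite{GS} found linear lower bounds for $T_k$ in terms of $T_\ell$. Li, Wei and Xiong \cite{LWX} proved \eqref{problem} for the pair $(0,2)$ on star-shaped two-convex hypersurfaces. Ge, Wang and Wu \cite{GWW} treated $\ell=0$ and even $k$ under horospherical convexity, that is, $\kappa_i\ge1$. Under the same assumption, the inequalities of Wang and Xia \cite{WX} give \eqref{problem} for all $k\le n-1$.

The closest earlier work is that of Wei and Zhang \cite{WZ}. They proved the sharp inequalities between the quermassintegrals $W_j$ for all convex sets. Since
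\begin{equation}\label{recurrence}
 T_j=(n-j)W_{j+1}+jW_{j-1}\quad(0\le j<n),\qquad T_n=\omega_n+nW_{n-1},
\end{equation}
their theorem gives \eqref{problem} when $k-\ell\ge2$. It does not reach consecutive indices. Indeed, $T_{k-1}$ contains $W_k$, whereas $T_k$ contains $W_{k-1}$, and these two are compared in the wrong direction. The failure of Santal\'o's inequality shows that this obstruction is real. The consecutive case is the subject of this paper.

\subsection{Main results}

\begin{theorem}\label{main}
Let $1\le k\le n-3$, and let $K\subset\Hh^{n+1}$ be a compact convex set with $T_{k-1}(K)>0$. Then
\begin{equation}\label{main-ineq}
 T_k(K)\ge\tau_k\circ\tau_{k-1}^{-1}\bigl(T_{k-1}(K)\bigr),
\end{equation}
and equality holds only when $K$ is a geodesic ball.
\end{theorem}

Adding the pairs supplied by \cite{WZ}, we obtain the following statement.

\begin{corollary}\label{all-pairs}
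Let $n\ge4$ and $0\le\ell<k\le n$, where $k\le n-3$ if $\ell=k-1$. Every compact convex set $K\subset\Hh^{n+1}$ with $T_\ell(K)>0$ satisfies \eqref{problem}, with equality only for geodesic balls.
\end{corollary}

Some restriction on the highest indices is necessary. Section~\ref{sec-range} shows that \eqref{main-ineq} is false for $k=n$, and for $k=n-1$ when $n=2,3$. For $n\ge4$, the two pairs $(n-3,n-2)$ and $(n-2,n-1)$ are not decided here.

\subsection{Discussion of the proof}

We use the variational strategy of Wei and Zhang. One minimizes the deficit and derives an inequality from inward variations. This inequality is localized at exposed points and tested against a curvature quotient that is concave on the normal cones. The outcome is an upper bound for the total Gauss curvature $T_n$. All these ideas come from \cite{WZ}. We quote two results of that paper, Theorems~\ref{newton} and~\ref{quermass} below, and prove the other steps in the form needed here.

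For quermassintegrals, the first variation compares two curvature measures and bounds their quotient by that of the ball. In our problem it involves three, and has the normalized form
\[
 ME_{k+1}-(M+1)E_k+E_{k-1}\le0 .
\]
This allows $E_{k+1}/E_k$ to exceed the value $1$ taken on the ball. Newton's inequalities alone then give no useful bound for $E_n$. We instead control the next quotient $E_{k+2}/E_{k+1}$ by third-order inequalities.

At a singular point, the variational inequality holds only after averaging over the normal cone. We therefore need an estimate whose right-hand side is linear in the $E_j$. The estimate that reaches $k=n-3$ is false near umbilic points. It holds, however, as soon as one principal curvature is infinite, and this is exactly what happens on a normal cone of dimension at least two. The remaining points require no averaging.

The resulting bound involves $T_n-T_{k+1}$. By \eqref{recurrence} and the quermassintegral inequalities, it forces the minimizer to be a ball. We minimize only among subsets of the given body, with a small reward for size. This yields the inequality and its equality case together.

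\subsection{Organization of the paper}
Section~\ref{sec-prelim} contains the background and a first variation formula. Section~\ref{sec-gauss} bounds the total Gauss curvature, and Section~\ref{sec-proof} proves the main results. The examples are in Section~\ref{sec-range}. The algebraic inequalities are proved in Section~\ref{sec-algebra}.

\section{Preliminaries}\label{sec-prelim}

We fix $k$ and write $m=n-k$.

\subsection{Elementary symmetric functions}

Principal curvatures will be allowed to be infinite. For $\kappa\in[0,\infty]^n$, put $\kappa_i^R=\min\{\kappa_i,R\}$. A \emph{curvature sequence} of $\kappa$ is a positive multiple of
\[
 e_j=\lim_{R\to\infty}\frac{E_j(\kappa^R)}{\prod_i(1+\kappa_i^R)},\qquad 0\le j\le n.
\]
If $\kappa$ has $d$ infinite entries and $d'$ zero entries, then $e_j>0$ exactly for $d\le j\le n-d'$. For $\gamma>0$, the numbers $\gamma^{-j}e_j$ form a curvature sequence of $\kappa/\gamma$.

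The quotient $\sigma_{j+1}/\sigma_j$, with $0/0$ read as $0$, is continuous, nondecreasing and concave on positive semidefinite matrices \cite{ML}. Define
\[
 z(\kappa)=\lim_{R\to\infty}\frac{E_{k+2}(\kappa^R)}{E_{k+1}(\kappa^R)}\in[0,\infty].
\]
It is finite if and only if $d\le k+1$. In that case, $z=e_{k+2}/e_{k+1}$ if $e_{k+2}>0$, and $z=0$ otherwise.

\subsection{Convex sets in hyperbolic space}

We use the Klein model on the unit ball of $\R^{n+1}$, with metric $g$. Its convex sets are the Euclidean ones, and its connection is projectively equivalent to the flat connection. Consequently, a smooth hypersurface through $x$ with $g$-unit conormal $\nu$ and second fundamental form $h$ is described near $x$ by
\begin{equation}\label{taylor}
 \nu(x-y)=\tfrac12h(y',y')+o(|y'|^2),
\end{equation}
where $y'$ is the $g_x$-orthogonal projection of $y-x$ onto $\ker\nu$.

Let $K$ be a nonempty compact convex set, possibly without interior. Its normal cones and normal bundle are
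\[
 N_x=\{p\in(\R^{n+1})^*:p(x-y)\ge0\text{ for all }y\in K\},\qquad
 \Nor K=\{(x,\nu):x\in K,\ \nu\in N_x,\ |\nu|_g=1\}.
\]
The support measures $\Theta_j=\Theta_j(K)$ on $\Nor K$ are determined by the local Steiner formula \cite{Kohlmann}:
\[
 \operatorname{Vol}\{\exp_x(t\nu):(x,\nu)\in U,\ 0<t\le r\}
 =\sum_{j=0}^n\binom nj\Theta_j(U)\int_0^r\sinh^jt\cosh^{n-j}t\,dt .
\]
The total mass of $\Theta_j$ is $T_j(K)$, and $\Theta_j=E_j\,d\mu$ for smooth bodies. These measures are weakly continuous under Hausdorff convergence \cite[Section~2.2]{WZ}. We put $\Theta=\sum_j\Theta_j$.

We recall the generalized principal curvatures \cite{Zahle,Kohlmann}. Let $K^1$ be the parallel set at distance one. Its boundary is of class $C^{1,1}$, and $(x,\nu)\mapsto\exp_x\nu$ is a bi-Lipschitz map from $\Nor K$ onto it. At almost every point, $\partial K^1$ is twice differentiable and has principal curvatures
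\begin{equation}\label{parallel}
 \frac{\sinh1+\kappa_i\cosh1}{\cosh1+\kappa_i\sinh1},\qquad 0\le\kappa_1\le\dots\le\kappa_n\le\infty .
\end{equation}
Computing the Jacobian of the normal flow shows that the densities $e_j=d\Theta_j/d\Theta$ form a curvature sequence of $\kappa$. It also shows that $\Theta$ has the same null sets as the $n$-dimensional Hausdorff measure on $\Nor K$.

\begin{lemma}\label{interior}
For $\Theta$-almost every $(x,\nu)$, the covector $\nu$ is in the relative interior of $N_x$.
\end{lemma}

\begin{proof}
Identify covectors with vectors by the Euclidean product. The exposed faces of the epigraph of $w\mapsto\max_{y\in K}(w\cdot y-|y|^2/2)$ project onto the sets $x+N_x$. By Larman's theorem \cite{Larman}, the relative boundaries of the faces of positive dimension of a convex body in $\R^d$ form an $\mathcal H^{d-1}$-null set. Apply this to bounded convex parts of the epigraph. It follows that the union of the relative boundaries of the sets $x+N_x$ is Lebesgue null. The map $(x,\nu,t)\mapsto x+t\nu$ is locally bi-Lipschitz from $\Nor K\times(0,\infty)$ onto $\R^{n+1}\setminus K$. Fubini's theorem completes the proof.
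\end{proof}

Let $\lambda$ be the image of $\Theta$ under $(x,\nu)\mapsto x$. Disintegrate $\Theta=\int\mu_x\,d\lambda(x)$ into probability measures on the fibers, and put
\[
 a_j(x)=\int e_j\,d\mu_x,\qquad\text{so that}\qquad T_j(K)=\int a_j\,d\lambda .
\]

\begin{theorem}[{\cite[Proposition~4.1]{WZ}}]\label{newton}
For $\lambda$-almost every $x$, we have $a_j^2\ge a_{j-1}a_{j+1}$ for $1\le j<n$, and the indices $j$ with $a_j>0$ form an interval.
\end{theorem}

\subsection{Hyperbolic quermassintegrals}

Up to a constant, $W_j(K)$ is the invariant measure of the totally geodesic $j$-planes meeting $K$. It is monotone under inclusion and continuous in the Hausdorff metric. We normalize as in \cite[Section~2]{WZ}. Then \eqref{recurrence} holds, and a smooth family of convex bodies with outward normal speed $v$ satisfies
\begin{equation}\label{smooth-variation}
 \frac d{dt}W_j=\int vE_j\,d\mu,\qquad 0\le j\le n.
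\end{equation}
Let $f_j(r)$ be the value of $W_j$ on a ball of radius $r$. Thus $f_j(0)=0$ and $f_j'=\tau_j$. Put $r_j(K)=f_j^{-1}(W_j(K))$.

\begin{theorem}[{\cite[Theorem~1.1]{WZ}}]\label{quermass}
Every nonempty compact convex set satisfies $r_0\le r_1\le\dots\le r_n$. If $r_i=r_j>0$ for some $i<j$, then it is a geodesic ball.
\end{theorem}

\subsection{Inward variations}

Let $\chi\ge0$ be a smooth convex function on $\R^{n+1}$, and let $P\subset K$ be finite and nonempty. Set
\[
 b_P(x,p)=\min_{y\in P}p(x-y),\qquad
 K_t=\{x\in K:x\in(1-t\chi(x))K+t\chi(x)\operatorname{conv}P\}.
\]
For $\chi=1$ and $P=\{0\}$, this is the Klein contraction of \cite{LWZZ}. Variations weighted by a convex function were used in \cite{WZ}.

\begin{lemma}\label{variation}
For small $t\ge0$, the set $K_t$ is a nonempty compact convex subset of $K$, and
\[
 W_j(K_t)=W_j(K)-t\int\chi\,b_P\,d\Theta_j(K)+o(t),\qquad 0\le j\le n.
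\]
\end{lemma}

\begin{proof}
Let $\beta=h_K-h_P\ge0$ be the difference of the Euclidean support functions. The set $K_t$ is defined by the inequalities
\[
 p(x)+t\chi(x)\beta(p)\le h_K(p),\qquad p\in(\R^{n+1})^*,
\]
each of which is convex in $x$. It contains $(1-Ct)K+Ct\operatorname{conv}P$, where $C=\max_K\chi$. This proves the first assertion and shows that $K_t\to K$.

Suppose for the moment that $K$ and $P$ are smooth convex bodies of positive curvature, with $P\subset\operatorname{int}K$. The boundaries of $(1-s)K+sP$ are the level sets of a smooth function $s(x)$. Its differential is $-p/\beta(p)$, where $p$ is the Euclidean unit conormal of the level set. Hence $\partial K_t=\{s=t\chi\}$ is smooth, with outward conormal $q=p+t\beta(p)\,d\chi$. Its hyperbolic normal speed is $-\chi\beta(p)/|q|_g$.

The function $\beta$ is homogeneous and $2$-Lipschitz. The speed is therefore $-\chi\beta(\nu)+O(t)$, where $\nu=q/|q|_g$. By \eqref{smooth-variation},
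\begin{equation}\label{integrated}
 \Bigl|W_j(K_t)-W_j(K)+\int_0^t\!\!\int\chi(x)\beta(\nu)\,d\Theta_j(K_u)\,du\Bigr|\le C't^2 .
\end{equation}
The constant $C'$ and the admissible range of $t$ depend only on $n$, $\chi$ and a compact subball containing $K$.

In general, approximate $K$ and $\operatorname{conv}P$ from outside by such pairs. The corresponding sets at time $t$ contain $K_t$, and their limit points satisfy the inequalities defining $K_t$. So they converge to $K_t$, and weak continuity gives \eqref{integrated} for $K$ and $P$. Finally, $\Theta_j(K_u)\to\Theta_j(K)$ as $u\to0$, and $\beta=b_P$ on $\Nor K$.
\end{proof}

\section{An upper bound for the total Gauss curvature}\label{sec-gauss}

\begin{proposition}\label{gauss}
Let $1\le k\le n-3$, $c>1$ and $\gamma,\varepsilon>0$, and suppose that
\begin{equation}\label{M-condition}
 M\ge3+\frac{12(c^2-1)}{k+3}.
\end{equation}
Let $K$ be a compact convex set with more than one point such that
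\begin{equation}\label{hypothesis}
 \int\chi\,b_P\,\bigl(M\gamma^{-1}d\Theta_{k+1}-(M+1)\,d\Theta_k+\gamma\,d\Theta_{k-1}+\varepsilon\,d\Theta_n\bigr)\le0
\end{equation}
for all $\chi$ and $P$ as in Lemma~\ref{variation}. Then
\begin{equation}\label{gauss-bound}
 \gamma^{-n}T_n\le c^{1-m}\gamma^{-k-1}T_{k+1}+(1-c^{1-m})\gamma^{-k}T_k .
\end{equation}
\end{proposition}

We first extend the quotient $z$ to every normal cone. For $p\in N_x$, let $\mathcal A(x,p)$ consist of the positive semidefinite quadratic forms $A$ on $\R^{n+1}$ such that
\[
 p(x-y)\ge\tfrac12A(y-x,y-x)-o(|y-x|^2)\qquad\text{as }K\ni y\to x .
\]
Taking eigenvalues with respect to $g_x$, define
\[
 Q(x,p)=\sup_{A\in\mathcal A(x,p)}\frac{\sigma_{k+3}(A)}{\sigma_{k+2}(A)}\in[0,\infty].
\]
We have $0\in\mathcal A(x,p)$ and $\mathcal A(x,p)+\mathcal A(x,p')\subset\mathcal A(x,p+p')$. Hence $Q(x,\cdot)$ is superadditive and positively homogeneous of degree one.

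\begin{lemma}\label{quotient}
The following statements hold at $\Theta$-almost every $(x,\nu)$.
\begin{enumerate}
\item $Q(x,\nu)=\frac{m-1}{k+2}\,z(\kappa)$.
\item If $\kappa_1>0$, then $x$ is an exposed point of $K$.
\item If $\dim N_x\ge2$, then $\kappa_n=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\partial K^1$ is twice differentiable at $w=\exp_x\nu$ and that $\nu$ is relatively interior to $N_x$. Transport the principal directions at $w$ to $x$. Let $h^R$ be the form on $\ker\nu$ with eigenvalues $\kappa_i^R$ in these directions. We claim:
\begin{itemize}
\item[(a)] if $A\in\mathcal A(x,\nu)$, the ordered eigenvalues of $A|_{\ker\nu}$ are at most $\kappa_1,\dots,\kappa_n$;
\item[(b)] the form $h^R+R\,\nu\otimes\nu$ belongs to $\mathcal A(x,\nu)$ for every $R$.
\end{itemize}

For (a), take a small $\delta>0$. By \eqref{taylor}, near $x$ the set $K$ lies on the inner side of a smooth hypersurface $\Sigma$ with conormal $\nu$ and second fundamental form $A|_{\ker\nu}-\delta g$. The nearest point of $K$ to a point near $w$ is near $x$. Thus, near $w$, the set $K^1$ lies on the inner side of the parallel hypersurface $\Sigma^1$. Compare second fundamental forms at $w$ and use the monotonicity of \eqref{parallel} in $\kappa_i$. Letting $\delta\to0$ gives (a).

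For (b), let $\Sigma$ have second fundamental form $h^R-\delta g$ at $x$. At $w$, the second fundamental form of $\Sigma^1$ is strictly smaller than that of $\partial K^1$. So $K^1$ again lies locally on the inner side of $\Sigma^1$. If a point of $K$ near $x$ were on the outer side of $\Sigma$, moving it a unit distance along the normal geodesic would contradict this. Since $\delta$ is arbitrary,
\[
 \nu(x-y)\ge\tfrac12h^R(y',y')-o(|y-x|^2).
\]
As $\nu(x-y)^2=o(\nu(x-y))$, this proves (b).

By (a) and Cauchy interlacing, the ordered eigenvalues of any $A\in\mathcal A(x,\nu)$ are at most $\kappa_1,\dots,\kappa_n,\infty$. Together with (b) and monotonicity of the quotient, this gives
\[
 Q(x,\nu)=\lim_{R\to\infty}\frac{\sigma_{k+3}(\kappa^R,R)}{\sigma_{k+2}(\kappa^R,R)}=\frac{m-1}{k+2}\,z(\kappa).
\]
If $\kappa_1>0$, then (b) shows that $x$ is a strict local maximum point of $\nu$ on $K$. By convexity it is the only maximum point, which proves (2).

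Finally, let $p\in\operatorname{span}N_x$ be independent of $\nu$. Since $\nu\pm tp\in N_x$ for small $t$, we have $|p(x-y)|\le C\nu(x-y)$ on $K$. Therefore $R\,p\otimes p\in\mathcal A(x,\nu)$ for every $R$, and (a) gives $\kappa_n=\infty$.
\end{proof}

\begin{lemma}\label{localize}
Let $\mu$ be a finite signed Borel measure on $K$ with $\int\chi\,d\mu\le0$ for every smooth convex $\chi\ge0$. Then $\mu(Z)\le0$ for every compact set $Z$ of exposed points of $K$.
\end{lemma}

\begin{proof}
Put $\varphi_i=(1-i\operatorname{dist}(\cdot,Z))_+$. Let $\chi_i$ be the supremum of the affine functions that do not exceed $\varphi_i$ on $K$. On $K$, it is an increasing limit of finite maxima of affine functions including $0$. Each such maximum is a uniform limit of smooth nonnegative convex functions. Hence $\int\chi_i\,d\mu\le0$.

Suppose that $p$ exposes $x\in Z$, and let $\delta>0$. For large $R$, we have $1-\delta-Rp(x-\cdot)\le\varphi_i$ on $K$. Thus $\chi_i(x)=1$. Since $0\le\chi_i\le\varphi_i$, the functions $\chi_i$ converge boundedly to the indicator function of $Z$.
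\end{proof}

\begin{proof}[Proof of Proposition~\ref{gauss}]
In this proof we replace $\kappa$, $e_j$ and $a_j$ by $\kappa/\gamma$, $\gamma^{-j}e_j$ and $\gamma^{-j}a_j$. Theorem~\ref{newton} is unaffected, and $Q$ remains a constant multiple of $z(\kappa)$. Put
\[
 \mathcal E=Me_{k+1}-(M+1)e_k+e_{k-1},\qquad u=1/c,\qquad\eta=1-u .
\]
It is enough to prove, for $\lambda$-almost every $x$ with $a_n(x)>0$, that
\begin{equation}\label{pointwise}
 a_n\le u^{m-1}a_{k+1}+(1-u^{m-1})a_k .
\end{equation}
Indeed, \eqref{pointwise} is trivial where $a_n=0$, and its integral is \eqref{gauss-bound}.

\smallskip
\noindent\emph{Step 1. Localization.}
We have $\kappa_1>0$ wherever $e_n>0$. By Lemma~\ref{quotient}(2) and inner regularity, the measure $a_n\lambda$ is concentrated on a $\sigma$-compact set of exposed points. Apply Lemma~\ref{localize} to \eqref{hypothesis}. For $\lambda$-almost every $x$ with $a_n(x)>0$, we obtain
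\begin{equation}\label{fiber}
 \int b\,(\mathcal E+\varepsilon\gamma^{n-k}e_n)\,d\mu_x\le0
\end{equation}
with $b=b_P(x,\cdot)$. A single null set serves for all finite subsets $P$ of a countable dense subset of $K$. By continuity, it serves for all finite $P\subset K$.

Fix such an exposed point $x$. We may also assume that Theorem~\ref{newton} holds at $x$, and that the conclusions of Lemmas~\ref{interior} and~\ref{quotient} hold $\mu_x$-almost everywhere.

Take $P=\{y\}$ with $y\ne x$. Then $b$ is nonnegative on $N_x$ and positive at a covector exposing $x$. It is therefore positive on the relative interior of $N_x$. Since $a_n>0$, inequality \eqref{fiber} forces $a_k>0$. Hence $a_j>0$ for $k\le j\le n$.

\smallskip
\noindent\emph{Step 2. The quotient is an admissible test function.}
Because $a_k>0$, there is a relatively interior $\nu\in N_x$ at which $e_k>0$ and Lemma~\ref{quotient}(1) holds. Thus $Q(x,\nu)<\infty$. For any $p\in N_x$ and small $t>0$, we have $\nu-tp\in N_x$ and $tQ(x,p)\le Q(x,\nu)$. So $Q(x,\cdot)$ is a finite concave function on $N_x$. In particular, $\kappa$ has at most $k+1$ infinite entries $\mu_x$-almost everywhere.

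Choose supergradients of $Q(x,\cdot)$ at a countable dense subset of the relative interior. By homogeneity they are linear functions $p\mapsto-p(v_i)$. They are nonnegative on $N_x$, and their infimum is $Q(x,\cdot)$ on the relative interior. By the bipolar theorem, each $v_i$ lies in the closure of the cone generated by $K-x$.

It follows that $\min_{i\le i_0}(-p(v_i))$ is a uniform limit, on unit covectors, of positive multiples of functions $b_P(x,\cdot)$. Hence it satisfies \eqref{fiber}. Let $i_0\to\infty$ and use dominated convergence. This gives
\begin{equation}\label{quotient-test}
 \int z(\kappa)\,\mathcal E\,d\mu_x\le0 .
\end{equation}

\smallskip
\noindent\emph{Step 3. The next quotient.}
We claim that
\begin{equation}\label{next}
 a_{k+2}-a_{k+1}+\eta(a_{k+1}-a_k)\le0 .
\end{equation}
If $a_{k+1}\le a_k$, this follows from Theorem~\ref{newton}. Assume that $a_{k+1}>a_k$.

Suppose first that $\kappa_n=\infty$ holds $\mu_x$-almost everywhere. Integrating Proposition~\ref{algebra}(a) and using \eqref{quotient-test} gives \eqref{next} with a number $\eta_*\ge\eta$ in place of $\eta$. This implies \eqref{next}.

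Otherwise, Lemma~\ref{quotient}(3) shows that $N_x$ is a ray. Then $\mu_x$ is a point mass and all $\kappa_i$ are finite. They are positive because $a_n>0$. The $a_j$ are proportional to $E_j(\kappa)$, and \eqref{fiber} gives $\mathcal E\le0$. Now \eqref{next} is Proposition~\ref{algebra}(b).

\smallskip
\noindent\emph{Step 4. Conclusion.}
Put $X=a_{k+1}/a_k$ and $Y=a_{k+2}/a_{k+1}$. Theorem~\ref{newton} gives $Y\le X$ and $a_n\le Y^{m-1}a_{k+1}$. So \eqref{pointwise} is immediate if $Y\le u$.

Let $Y>u$. Inequality \eqref{next} reads $X(Y-u)\le1-u$. In particular $Y(Y-u)\le1-u$, so $Y\le1$. Therefore
\[
 X(Y^{m-1}-u^{m-1})\le(1-u)\frac{Y^{m-1}-u^{m-1}}{Y-u}\le1-u^{m-1}.
\]
This proves \eqref{pointwise}.
\end{proof}

\section{Proof of the inequalities}\label{sec-proof}

\subsection{The variational problem}

Let $1\le k\le n-3$. Define $\rho(K)\ge0$ by
\begin{equation}\label{rho}
 \tau_{k-1}(\rho)=(m+1)W_k+(k-1)f_{k-2}(r_{k-1}),
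\end{equation}
where the last term is absent for $k=1$. Applying \eqref{recurrence} to balls and using Theorem~\ref{quermass}, we find
\begin{equation}\label{rho-bounds}
 r_{k-1}\le\rho\le r_k,\qquad T_{k-1}\le\tau_{k-1}(\rho).
\end{equation}
Set $J(K)=T_k(K)-\tau_k(\rho(K))$. We prove a statement slightly stronger than Theorem~\ref{main}.

\begin{theorem}\label{strong}
If $K_0$ is a compact convex set with $W_k(K_0)>0$ and $J(K_0)\le0$, then $K_0$ is a geodesic ball.
\end{theorem}

\begin{proof}
\emph{Step 1. Choice of a minimizer.}
The nonempty compact convex subsets of $K_0$ form a compact family. For $\varepsilon>0$, let $K_\varepsilon$ minimize
\[
 J-\varepsilon W_k+\varepsilon^2W_n
\]
in this family. Along a sequence $\varepsilon\to0$, these sets converge to a set $K_*$ that minimizes $J$. Comparison with any other minimizer $L$ of $J$ gives $W_k(K_\varepsilon)\ge W_k(L)-\varepsilon W_n(L)$. Thus $K_*$ has the largest $W_k$ among the minimizers of $J$.

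We have $W_k(K_*)>0$. If $J(K_*)<0$, this follows from $0<\rho(K_*)\le r_k(K_*)$. If $J(K_*)=0$, then $K_0$ is also a minimizer, and $W_k(K_*)\ge W_k(K_0)$. In either case $\rho(K_*)>0$, by \eqref{rho}.

\smallskip
\noindent\emph{Step 2. The first variation.}
For small $\varepsilon$ in our sequence, put $c=\coth\rho(K_\varepsilon)$ and
\[
 D=(m+1)c^2+k-1,\qquad\Lambda=\frac{\tau_k'(\rho)}{\tau_{k-1}'(\rho)}=\frac{c(mc^2+k)}D .
\]
For $k\ge2$, the function $f_{k-2}\circ f_{k-1}^{-1}$ is $C^1$ on $[0,\infty)$. Its derivative at $W_{k-1}(K_\varepsilon)$ is $\tanh r_{k-1}$, which is at most $1/c$ by \eqref{rho-bounds}. The variations of Lemma~\ref{variation} remain inside $K_0$. Minimality and \eqref{recurrence} therefore give
\begin{equation}\label{euler}
 \int\chi\,b_P\,\Bigl(m\,d\Theta_{k+1}-\bigl((m+1)\Lambda+\varepsilon\bigr)d\Theta_k+B\,d\Theta_{k-1}+\varepsilon^2d\Theta_n\Bigr)\le0,
\end{equation}
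where
\[
 B=k-\frac{(k-1)\Lambda}c=\frac{nc^2}D .
\]

The polynomial $mt^2-(m+1)\Lambda t+B$ has the roots $c$ and $c/M_0$, where
\[
 M_0=\frac{mc^2}B=m\Bigl(1+\frac{m+1}{m+k}(c^2-1)\Bigr)\ge3+\frac{12(c^2-1)}{k+3}.
\]
Here we used $m\ge3$ and $k\ge1$. Let $\gamma$ be the larger root of $mt^2-((m+1)\Lambda+\varepsilon)t+B$. Then $\gamma>c$, and $\gamma-c\to0$ as $\varepsilon\to0$. Put $M=m\gamma^2/B\ge M_0$. Multiplying \eqref{euler} by $\gamma/B$ gives \eqref{hypothesis}, with $\varepsilon^2\gamma/B$ in place of $\varepsilon$.

Apply Proposition~\ref{gauss} and let $\varepsilon\to0$. From now on, all quantities refer to $K_*$, and $c=\coth\rho(K_*)$. Since $J(K_*)\le0$, we obtain
\begin{equation}\label{upper}
 T_n-T_{k+1}\le(c^m-c)T_k\le(c^m-c)\tau_k(\rho)=\tau_n(\rho)-\tau_{k+1}(\rho).
\end{equation}

\smallskip
\noindent\emph{Step 3. Rigidity.}
Write
\[
 \Delta_j=W_j-f_j(\rho)=\int_\rho^{r_j}\tau_j(t)\,dt .
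\]
By \eqref{recurrence}, inequality \eqref{upper} becomes
\begin{equation}\label{deficits}
 (m-1)(\Delta_{n-1}-\Delta_{k+2})+(k+1)(\Delta_{n-1}-\Delta_k)\le0 .
\end{equation}
Since $k+2\le n-1$, we have $\rho\le r_k\le r_{k+2}\le r_{n-1}$. Moreover, $\tau_j(t)$ is strictly increasing in $j$. Both terms in \eqref{deficits} are therefore nonnegative, and the second vanishes only if $r_{n-1}=\rho$. Thus $r_k=r_{n-1}>0$, and $K_*$ is a geodesic ball by Theorem~\ref{quermass}.

Consequently $J(K_*)=0$. So $K_0$ is a minimizer of $J$, and $W_k(K_0)\le W_k(K_*)$. If $K_0\ne K_*$, then $K_0$ has an interior point outside the ball $K_*$. A nonempty open set of $k$-planes then meets $K_0$ and misses $K_*$, which is impossible. Hence $K_0=K_*$.
\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $T_k(K)\le\tau_k\circ\tau_{k-1}^{-1}(T_{k-1}(K))$ and $T_{k-1}(K)>0$. By \eqref{rho-bounds}, we have $W_k(K)>0$ and $J(K)\le0$. Theorem~\ref{strong} shows that $K$ is a geodesic ball, and balls give equality.
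\end{proof}

\begin{proof}[Proof of Corollary~\ref{all-pairs}]
Only the case $k-\ell\ge2$ remains. Put $\varrho_j=\tau_j^{-1}(T_j)$. By \eqref{recurrence} and Theorem~\ref{quermass},
\[
 \varrho_0=r_1,\qquad\varrho_n=r_{n-1},\qquad r_{j-1}\le\varrho_j\le r_{j+1}\quad(1\le j\le n-1).
\]
In the last relation, equality on either side forces $r_{j-1}=r_{j+1}$. Now
\[
 \varrho_\ell\le r_{\ell+1}\le r_{k-1}\le\varrho_k .
\]
If $\varrho_\ell=\varrho_k>0$, then two radii $r_j$ with different indices have the same positive value. For $(\ell,k)=(0,n)$, these are $r_1$ and $r_{n-1}$. Hence $K$ is a ball.
\end{proof}

\section{The index range}\label{sec-range}

\begin{proposition}
Inequality \eqref{main-ineq} is false for $k=n\ge2$. It is also false for $(n,k)=(2,1)$ and $(n,k)=(3,2)$.
\end{proposition}

\begin{proof}
A geodesic segment of positive length has $T_{n-1}>0$ and $T_n=\omega_n$. Every ball of positive radius has $T_n>\omega_n$. This proves the first assertion.

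For the second, take a disc of radius $R$ in a totally geodesic $2$-plane, as in the example of Naveira and Solanes. Its area and perimeter are $A=2\pi(\cosh R-1)$ and $L=2\pi\sinh R$. Integrating over the normal spheres at interior points and the normal hemispheres at boundary points gives
\[
 T_{n-2}=\binom n2^{-1}\omega_{n-2}A,\qquad T_{n-1}=\frac{\omega_{n-1}}{2n}L .
\]
For $n=2$, we have $T_1/T_0\to\pi/4$ as $R\to\infty$, whereas $\tau_1/\tau_0>1$. For $n=3$, we have $T_1\to\infty$ and
\[
 T_2-T_1=\frac{2\pi}3(L-A)<\frac{4\pi^2}3 .
\]
On the other hand, $\tau_2(r)-\tau_1(r)=\omega_3e^{-r}\sinh r\cosh r\to\infty$ as $r\to\infty$.
\end{proof}

By continuity, there are also smooth strictly convex counterexamples. For $n\ge4$ and $k\in\{n-2,n-1\}$, our argument does not apply. It uses $m\ge3$ both for \eqref{M-condition} and for the sign of the first term in \eqref{deficits}.

\section{Two algebraic inequalities}\label{sec-algebra}

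\begin{proposition}\label{algebra}
Let $k\ge1$, $n\ge k+2$, $c>1$ and $\eta=1-1/c$, and assume \eqref{M-condition}.
\begin{itemize}
\item[(a)] There are constants $C_*>0$ and $\eta_*\in[\eta,1)$, depending only on $k$ and $M$, with the following property. If $\kappa\in[0,\infty]^n$ has at least one and at most $k+1$ infinite entries, then its curvature sequences satisfy
\[
 z(\kappa)\bigl(Me_{k+1}-(M+1)e_k+e_{k-1}\bigr)\ge C_*\bigl(e_{k+2}-e_{k+1}+\eta_*(e_{k+1}-e_k)\bigr).
\]
\item[(b)] If $\kappa\in(0,\infty)^n$, $E_{k+1}>E_k$ and $ME_{k+1}-(M+1)E_k+E_{k-1}\le0$, then
\[
 E_{k+2}-E_{k+1}+\eta(E_{k+1}-E_k)\le0 .
\]
\end{itemize}
\end{proposition}

\subsection{Symmetric polynomial estimates}

Suppose that $e_{k+1},e_{k+2}>0$, and set
\[
 z=\frac{e_{k+2}}{e_{k+1}},\qquad s=\frac{ze_k}{e_{k+1}},\qquad w=\frac{z^2e_{k-1}}{e_{k+1}} .
\]
Newton's inequality gives $0\le s\le1$. The first estimate below is the weighted form of the Moon--Moser inequality \cite{MM}.

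\begin{lemma}\label{third}
We have
\begin{equation}\label{moon-moser}
 kw+(k+2)s\ge2(k+1)s^2 .
\end{equation}
If $\kappa$ has an infinite entry, then also $s\le k(k+2)/(k+1)^2$.
\end{lemma}

\begin{proof}
For \eqref{moon-moser}, we may assume by continuity that $\kappa\in(0,\infty)^n$. Put $N=k+2$. By Rolle's theorem, there are $N$ positive numbers whose normalized symmetric functions are $E_1(\kappa),\dots,E_N(\kappa)$. Their reciprocals $t_1,\dots,t_N$ satisfy
\[
 \sigma_1(t)=\frac Nz,\qquad\sigma_2(t)=\binom N2\frac s{z^2},\qquad\sigma_3(t)=\binom N3\frac w{z^3}.
\]
The Cauchy--Schwarz inequality gives
\[
 0\le\Bigl(\sum t_i\Bigr)\Bigl(\sum t_i^3\Bigr)-\Bigl(\sum t_i^2\Bigr)^2=\sigma_1^2\sigma_2+3\sigma_1\sigma_3-4\sigma_2^2 .
\]
Dividing by $N^2(N-1)/(2z^4)$ yields \eqref{moon-moser}.

If $\kappa=(\kappa',\infty)$, then $e_j$ is proportional to $je'_{j-1}$, where $e'$ is a curvature sequence of $\kappa'$. Newton's inequality for $e'$ gives the second assertion.
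\end{proof}

\subsection{Points with an infinite curvature}

\begin{proof}[Proof of Proposition~\ref{algebra}(a)]
Put
\[
 \theta=\frac{k+2}{2(k+1)},\qquad\delta=\frac{k-1}{k+1},\qquad v=4\theta\delta,\qquad C=3-v,\qquad\alpha=\frac{M-3}2 .
\]
Then
\begin{equation}\label{constants}
 4\theta+\delta=3,\qquad C-\delta=4\theta-v=\frac{4(k+2)}{(k+1)^2}.
\end{equation}
Define $C_*=C+\alpha$ and $\eta_*=(\delta+\alpha)/C_*<1$. By \eqref{M-condition},
\[
 \alpha\ge\frac{12(c-1)}{k+3}\ge(c-1)(C-\delta).
\]
Hence $1-\eta_*=(C-\delta)/(C+\alpha)\le1/c$, that is, $\eta_*\ge\eta$.

If $e_{k+2}=0$, the left side of the required inequality vanishes and the right side is nonpositive. Otherwise $e_{k+1}>0$. After multiplication by $z/e_{k+1}$, the difference of the two sides is
\[
 \bigl[vz^2-\bigl(4(s-\theta)+v\bigr)z+w+\delta s\bigr]+\alpha\bigl(z^2-2sz+s\bigr).
\]
The last term is nonnegative because $0\le s\le1$. It remains to prove
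\begin{equation}\label{discriminant}
 4(s-\theta)+v\le2\sqrt{v(w+\delta s)} .
\end{equation}

If $s\le\theta$, then $w\ge0$ and $v/\theta\le4$ give
\[
 2\sqrt{v(w+\delta s)}\ge v\sqrt{s/\theta}\ge vs/\theta\ge v-4(\theta-s).
\]
Suppose that $y=s-\theta>0$. Lemma~\ref{third} gives
\[
 y\le\theta\delta=v/4,\qquad w\ge asy,\qquad\text{where }a=\frac{2(k+1)}k=\frac4{1+\delta}.
\]
Consequently,
\begin{align*}
 4v(w+\delta s)-(4y+v)^2&\ge4v(\theta+y)(ay+\delta)-(4y+v)^2\\
 &=4y\bigl[v(\theta a+\delta-2)+(va-4)y\bigr].
\end{align*}
The bracket is affine in $y$. At $y=0$, it equals $2v/(k(k+1))\ge0$. At $y=v/4$, it equals $v(4\theta+\delta-3)=0$, by \eqref{constants}. This proves \eqref{discriminant}.
\end{proof}

\subsection{Points with finite curvatures}

\begin{proof}[Proof of Proposition~\ref{algebra}(b)]
Put $q=E_{k+1}/E_k>1$ and $\xi=1-1/q$. The hypothesis says that
\begin{equation}\label{regular}
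 0<\frac{E_{k-1}}{E_k}\le1-M(q-1)=1-\frac{M\xi}{1-\xi}.
\end{equation}
In particular, $0<\xi<1/(M+1)$. We must show that $z\le1-\eta\xi$.

Suppose first that $k\ge2$. Dividing \eqref{moon-moser} by $sz$ and using \eqref{regular}, we obtain
\[
 \frac{k+2}z\ge\frac{2(k+1)}q-k\frac{E_{k-1}}{E_k}\ge k+2+\bigl(kM-2(k+1)\bigr)\frac\xi{1-\xi}.
\]
Since $\eta\le\min\{1,c-1\}$, condition \eqref{M-condition} implies
\[
 kM-2(k+1)\ge k-2+\frac{24k}{k+3}(c-1)\ge(k+2)\eta .
\]
Thus $1/z\ge1+\eta\xi/(1-\xi)\ge1/(1-\eta\xi)$.

Now let $k=1$, so that $M\ge3c^2$. We use Rosset's inequality \cite{Rosset}
\[
 (E_1E_2-E_3)^2\le4(E_1^2-E_2)(E_2^2-E_1E_3).
\]
It expresses the nonnegativity of the discriminant of the real-rooted cubic $t^3+3E_1t^2+3E_2t+E_3$. Put $a=1-E_2/E_1^2$ and $b=1-s$, both of which lie in $[0,1)$. The inequality becomes $a+b(1-a)\le2\sqrt{ab}$, and hence
\[
 \sqrt b\ge\frac{\sqrt a}{1+\sqrt a}.
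\]
By \eqref{regular},
\[
 a\ge(q-1)(Mq-1)=\frac{\xi(M-1+\xi)}{(1-\xi)^2}.
\]
Therefore
\[
 \sqrt{\frac\xi b}\le\sqrt\xi+\frac{1-\xi}{\sqrt{M-1+\xi}} .
\]
On $(0,1/(M+1)]$, the right side has derivative at least $1-2^{-1/2}-2^{-5/2}>0$. Its value at the right endpoint is $2/\sqrt{M+1}$. It follows that
\[
 b\ge\frac{M+1}4\,\xi\ge\frac{3c^2+1}4\,\xi\ge(1+\eta)\xi .
\]
Finally, $z=(1-b)/(1-\xi)\le1-\eta\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GS} E. Gallego and G. Solanes, \emph{Integral geometry and geometric inequalities in hyperbolic space}, Differential Geom. Appl. \textbf{22} (2005), 315--325.

\bibitem{GWW} Y. Ge, G. Wang and J. Wu, \emph{Hyperbolic Alexandrov--Fenchel quermassintegral inequalities II}, J. Differential Geom. \textbf{98} (2014), 237--260.

\bibitem{Hong} F. Hong, \emph{On Santal\'o's problem}, arXiv:2606.01771.

\bibitem{Kohlmann} P. Kohlmann, \emph{Curvature measures and Steiner formulae in space forms}, Geom. Dedicata \textbf{40} (1991), 191--211.

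\bibitem{Larman} D. G. Larman, \emph{On a conjecture of Klee and Martin for convex bodies}, Proc. London Math. Soc. (3) \textbf{23} (1971), 668--682.

\bibitem{LWX} H. Li, Y. Wei and C. Xiong, \emph{A geometric inequality on hypersurface in hyperbolic space}, Adv. Math. \textbf{253} (2014), 152--162.

\bibitem{LWZZ} T. Luo, Y. Wei, R. Zhang and R. Zhou, \emph{Curvature quotient flows and Alexandrov--Fenchel inequalities in hyperbolic space}, arXiv:2610.35707.

\bibitem{ML} M. Marcus and L. Lopes, \emph{Inequalities for symmetric functions and Hermitian matrices}, Canad. J. Math. \textbf{9} (1957), 305--312.

\bibitem{MM} J. W. Moon and L. Moser, \emph{On a problem of Tur\'an}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{7} (1962), 283--286.

\bibitem{Natario} J. Nat\'ario, \emph{A Minkowski-type inequality for convex surfaces in the hyperbolic 3-space}, Differential Geom. Appl. \textbf{41} (2015), 102--109.

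\bibitem{Rosset} S. Rosset, \emph{Normalized symmetric functions, Newton's inequalities and a new set of stronger inequalities}, Amer. Math. Monthly \textbf{96} (1989), 815--819.

\bibitem{Santalo} L. A. Santal\'o, \emph{A relation between the mean curvatures of parallel convex bodies in spaces of constant curvature}, Rev. Un. Mat. Argentina \textbf{21} (1963), 131--137.

\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{WX} G. Wang and C. Xia, \emph{Isoperimetric type problems and Alexandrov--Fenchel type inequalities in the hyperbolic space}, Adv. Math. \textbf{259} (2014), 532--556.

\bibitem{WZ} Y. Wei and X. Zhang, \emph{Alexandrov--Fenchel inequalities for convex bodies in hyperbolic space}, arXiv:2611.41083.

\bibitem{Zahle} M. Z\"ahle, \emph{Integral and current representation of Federer's curvature measures}, Arch. Math. \textbf{46} (1986), 557--567.

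\end{thebibliography}
\end{document}
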